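\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{bm,amsfonts,amssymb,amsthm,amsmath,enumerate}

\newcommand{\md}{\mathrm{d}}
\newcommand{\dt}{\delta t}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{\textbf{Uniquely solvable, positivity preserving and energy dissipative schemes of arbitrary order for Poisson--Nernst--Planck equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $k\ge1$, we construct a scheme of order $k$ in time for the Poisson--Nernst--Planck equations which, for any time step, has exactly one solution, conserves mass, keeps the concentrations positive and dissipates the original free energy. This holds for Galerkin and finite difference discretizations and for any number of species. For finite differences in up to three dimensions, we prove an error bound $O(\dt^k+h^2)$ with no relation between $\dt$ and $h$. For the two-component system, a variant also satisfies the maximum principle for any time step, and it obeys the same error bound when the initial extrema are nondegenerate.
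\end{abstract}

\section{Introduction}
The Poisson--Nernst--Planck (PNP) equations are the basic continuum model for ions that diffuse and drift in their own electric field, as in electrolytes, semiconductors and ion channels. They form a Wasserstein gradient flow in which each concentration is both the mobility and the argument of a logarithm. A discrete energy law therefore makes sense only together with positivity. The schemes that provide both are usually nonlinear, so one also has to show that each step has one and only one solution.

Shen and Xu \cite{SX} obtained all of this at first order by taking the mobility explicitly and the chemical potential implicitly. For their second-order scheme, energy dissipation was observed but not proved. Liu, Wang, Wise, Yue and Zhou \cite{L1} studied the same first-order discretization and proved its convergence; other first-order schemes are given in \cite{MXL,HH}. Second-order schemes with all these properties were found later \cite{L2}, see also \cite{DZ,DJX}. The error estimates in \cite{L1,L2} use higher-order asymptotic expansions and tie the time step to the mesh size. Beyond second order, the schemes of Huang and Shen \cite{HS} dissipate a modified energy. The closest result is that of Fu and Xu \cite{FX}, who show for space-time finite elements of any degree that every solution of the nonlinear system is conservative, positive and dissipates the original energy. Their theorem does not address existence, uniqueness or convergence.

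For general gradient flows, Hairer and Lubich \cite{HL} proved energy decay for implicit Runge--Kutta methods of any order under a step size restriction. Unconditional results for Runge--Kutta methods rest on positive definiteness conditions on the coefficients \cite{SLL,ZEG,FTY}, which are met in those papers by methods of order up to three; see \cite{HEG} for solution-dependent metrics and \cite{QZZ} for a recent account. Multistep methods of higher order are known to dissipate a modified energy \cite{QWWX}.

In this paper we give, for every $k$, a scheme that is
\begin{enumerate}[(i)]
\item mass conservative,
\item uniquely solvable,
\item positivity preserving,
\item dissipative for the original energy, and
\item convergent with order $k$ in time, uniformly in the mesh size.
\end{enumerate}
Properties (i)--(iv) hold for every time step and for the Galerkin and finite difference discretizations of \cite{SX}. Property (v) is proved for finite differences and smooth solutions. To our knowledge, (i)--(iv) have not previously been proved together for a scheme of order higher than two. The first-order scheme of \cite{SX} is the simplest member of the family, so (v) covers it as well. We can also impose the maximum principle of the two-component system, which was examined only numerically in \cite{SX}, without losing (i)--(iv).

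We keep the explicit mobility and the implicit logarithm of \cite{SX}, and place them in a fully implicit Runge--Kutta method. A step is then no longer a minimization problem, and each stage carries its own metric. We isolate two inequalities for the coefficients. One gives the energy law, and the other makes the step a strongly monotone variational inequality. Both must tolerate a change of metric from stage to stage, which we control by a limiter on the mobility. The main point is that the two inequalities are compatible with any stage order.

Section \ref{PDE} recalls the equations. In Section \ref{scheme} we define the schemes, prove (i)--(iv) and construct the coefficients. Section \ref{error} proves (v). The last section lists what is left open.

\section{PNP equations\label{PDE}}
\subsection{General form}
Let $\Omega\subset\mathbb R^d$, $d\le3$, be a bounded domain. In the notation of \cite{SX}, the concentrations $c_1,\dots,c_N$ and the internal potential $\phi$ satisfy
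\begin{align}
&\partial_tc_i=\nabla\cdot(D_ic_i\nabla\mu_i),\qquad \mu_i=\log c_i+z_i(\phi+\phi_e),\label{pnp1}\\
&-\nabla\cdot(\epsilon\nabla\phi)=\rho(c):=\rho_0+\sum_{i=1}^Nz_ic_i.\label{pnp2}
\end{align}
Here $D_i>0$, $\epsilon>0$, $z_i$ and $\rho_0$ are constants, and $\phi_e(\bm x)$ is a given external potential. Either everything is periodic, or $\partial\mu_i/\partial\bm n=0$ and $\phi$ satisfies a homogeneous Dirichlet, Neumann or Robin condition. In the periodic and Neumann cases, $\rho(c)$ and $\phi$ have mean zero. Solutions with positive data stay positive, conserve each $\int_\Omega c_i\,\md\bm x$, and satisfy
\[
\frac{\md}{\md t}\int_\Omega\sum_ic_i(\log c_i-1)+\rho(c)\Big(\frac12\phi+\phi_e\Big)\md\bm x=-\int_\Omega\sum_iD_ic_i|\nabla\mu_i|^2\md\bm x .
\]

\subsection{A two-component system\label{two}}
Let $N=2$, $z_1=-z_2=1$, $\epsilon=1$, $\rho_0=0$ and $\phi_e=0$, with periodic or Neumann conditions. Then the solution obeys the maximum principle \cite[Section 2.2]{SX}:
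\begin{equation}\label{mp}
\min_{l,\bm y}c_l(\bm y,0)\le c_i(\bm x,t)\le\max_{l,\bm y}c_l(\bm y,0),\qquad i=1,2.
\end{equation}

\section{Numerical scheme\label{scheme}}
We first state what is needed from the discretization in space. We then define the scheme and prove its properties under three conditions on the coefficients. Finally we show that these conditions can be met at every order.

\subsection{Discretization in space}
Let $X$ be the space of real functions on a finite set $Z$ of nodes, with the inner product $[u,v]=\sum_{\bm z\in Z}\beta_{\bm z}u(\bm z)v(\bm z)$, where $\beta_{\bm z}>0$. Put $X_0=\{v\in X:[v,1]=0\}$. On $X^N$, inner products and squared norms are summed over the species. Nonlinear operations and inequalities are understood node by node. We assume that we are given
\begin{itemize}
\item a form $a(M;u,v)$, linear in $M\in X$ and symmetric bilinear in $u,v\in X$, such that $a(M;1,v)=0$, and $a(M;v,v)>0$ if $M>0$ and $v$ is not constant;
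\item a symmetric nonnegative operator $\cG$ on $X$, the solution operator of the discrete Poisson problem. In the periodic and Neumann cases it is extended by zero on constants.
\end{itemize}
Define $\cL_M$ by $[\cL_Mu,v]=a(M;u,v)$. For $M>0$ it maps $X$ onto $X_0$ and is positive definite on $X_0$, where we denote its inverse by $\cL_M^{-1}$. Since $a(M;v,v)\ge0$ for $M\ge0$, we have, in the sense of quadratic forms,
\begin{equation}\label{mono}
0<M'\le\kappa M\quad\Longrightarrow\quad\cL_{M'}\le\kappa\cL_M\quad\Longrightarrow\quad\cL_M^{-1}\le\kappa\cL_{M'}^{-1}.
\end{equation}
For $c\in X^N$, set $\phi(c)=\cG\rho(c)$, $\mu_i(c)=\log c_i+z_i(\phi(c)+\phi_e)$ and
\[
E(c)=\sum_i[c_i(\log c_i-1),1]+\Big[\rho(c),\frac12\phi(c)+\phi_e\Big].
\]
This is the discrete energy of \cite{SX}. It is convex and continuous for $c\ge0$, and its gradient at $c>0$ is $\mu(c)$.

The finite element and spectral discretizations of \cite{SX} are of this form for each boundary condition above, with $a(M;u,v)$ the quadrature of $M\nabla u\cdot\nabla v$. So is the finite difference discretization, for which we fix notation. Divide $\Omega=(0,L)^d$ into cubic cells of side $h$, let $Z$ be the set of their centers, and let $\beta_{\bm z}=h^d$. On each interior face, $\nabla_hv$ is the difference quotient of $v$ across the face, and $\{v\}$ is the mean of the two adjacent values. With $(F,G)_h=h^d\sum FG$, summed over the interior faces,
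\begin{equation}\label{fd}
a(M;u,v)=(\{M\}\nabla_hu,\nabla_hv)_h .
\end{equation}
For Neumann conditions, $\cG=\cL_\epsilon^{-1}$ on $X_0$.

\subsection{The scheme of order $k$}
Fix $m\ge k$, points $0=s_0<s_1<\dots<s_m=1$, a matrix $B\in\mathbb R^{m\times m}$ and a number $\kappa>1$. Fix also bounds $0\le c_-<c_+\le\infty$. The \emph{basic scheme} is the case $c_-=0$, $c_+=\infty$. Other values serve to impose \eqref{mp}.

Let $c^n>0$ be given, together with predictions $\hat c^1,\dots,\hat c^m\in X^N$ of the solution at the times $t^n+s_j\dt$. The predictions affect only the accuracy, and they need not be positive. We specify them in Section \ref{error}. The mobilities are defined explicitly by
\begin{equation}\label{lim}
M^0=c^n,\qquad M^j=\med\big(\kappa^{-1}M^{j-1},\ \hat c^j,\ \kappa M^{j-1}\big),\quad1\le j\le m,
\end{equation}
where $\med$ is the median of three numbers. Thus $0<\kappa^{-1}M^{j-1}\le M^j\le\kappa M^{j-1}$.

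With $c^{n,0}=c^n$, we look for $c^{n,j},\lambda^j\in X^N$, $1\le j\le m$, such that
\begin{align}
&\frac{c_i^{n,j}-c_i^{n,j-1}}{\dt}=-\sum_{l=1}^mB_{jl}D_i\cL_{M_i^l}\nu_i^l,\qquad\nu^l=\mu(c^{n,l})+\lambda^l,\label{s1}\\
&c_-\le c_i^{n,j}\le c_+,\qquad\lambda_i^j\,(\xi-c_i^{n,j})\le0\quad\text{for all real }\xi\in[c_-,c_+],\label{s2}
\end{align}
and we set $c^{n+1}=c^{n,m}$ and $\phi^{n+1}=\phi(c^{n+1})$. In the basic scheme \eqref{s2} just says that $\lambda^j=0$, because the logarithm requires $c^{n,j}>0$. Then \eqref{s1} is a Runge--Kutta method with Butcher matrix $A_{jl}=\sum_{r\le j}B_{rl}$. The use of multipliers or variational inequalities to impose bounds in implicit Runge--Kutta methods is taken from \cite{VXX,KS}.

\begin{defn}\label{adm}
The coefficients $(s,B,\kappa)$ are \emph{admissible of order $k$} if there are numbers $\gamma,\omega_1,\dots,\omega_m>0$ with the following properties. First,
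\begin{equation}\tag{C1}\label{C1}
\sum_lB_{jl}q(s_l)=\int_{s_{j-1}}^{s_j}q(s)\,\md s\qquad\text{for all $j$ and all polynomials $q$ of degree $<k$.}
\end{equation}
Second, let a real vector space carry inner products $(\cdot,\cdot)_1,\dots,(\cdot,\cdot)_m$ whose norms satisfy
\begin{equation}\label{metric}
\kappa^{-1}|\cdot|_{j-1}^2\le|\cdot|_j^2\le\kappa|\cdot|_{j-1}^2,\qquad2\le j\le m.
\end{equation}
Then for any vectors $f_1,\dots,f_m$, not all zero, the vectors $g_j=\sum_lB_{jl}f_l$ and $w_j=g_1+\dots+g_j$ satisfy
\begin{align}
&\sum_j(f_j,g_j)_j\ge\gamma\sum_j(s_j-s_{j-1})|f_j|_j^2,\tag{C2}\label{C2}\\
&\sum_j\omega_j(f_j,w_j)_j>0.\tag{C3}\label{C3}
\end{align}
\end{defn}

For a single inner product, \eqref{C2} is a condition of the kind used in \cite{SLL,FTY}, and \eqref{C3} is the classical solvability condition of \cite{CHS}, see also \cite[Section IV.14]{HW}. Applied to real numbers, they show that $B$ and $A$ are invertible.

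\begin{theorem}\label{main}
Let the coefficients be admissible, and let $c^n>0$ satisfy $c_-\le c^n\le c_+$. For every $\dt>0$ and all predictions $\hat c^j$, the scheme \eqref{lim}--\eqref{s2} has the following properties.
\begin{enumerate}
\item Mass conservation: $[c_i^{n,j},1]=[c_i^n,1]$ for all $i$ and $j$.
\item Unique solvability: a solution exists, and the stage values $c^{n,j}$ are unique. Each $\lambda_i^j$ is unique up to an additive constant, and vanishes in the basic scheme.
\item Positivity and bounds: $c^{n,j}>0$ and $c_-\le c^{n,j}\le c_+$ for all $j$.
\item Energy dissipation:
\begin{equation}\label{diss}
E(c^{n+1})-E(c^n)\le-\gamma\,\dt\sum_{j=1}^m(s_j-s_{j-1})\sum_{i=1}^ND_i\,a(M_i^j;\nu_i^j,\nu_i^j).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Mass is conserved because $\cL_M$ takes values in $X_0$.

We turn to solvability and positivity. On $V=X_0^N$, define
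\begin{equation}\label{ip}
G_jv=\big(D_i^{-1}\cL_{M_i^j}^{-1}v_i\big)_{i=1}^N,\qquad(u,v)_j=[G_ju,v].
\end{equation}
These inner products satisfy \eqref{metric}, by \eqref{mono} and \eqref{lim}. Write $c^{n,j}=c^n+w_j$ with $w\in V^m$, and put $f=A^{-1}w$, where the matrix acts on the stage index. Then $w_j-w_{j-1}=\sum_lB_{jl}f_l$ with $w_0=0$. Hence \eqref{s1} says that $f_j=-\dt\,(D_i\cL_{M_i^j}\nu_i^j)_{i=1}^N$, or equivalently
\begin{equation}\label{weak}
\dt^{-1}(f_j,v)_j+[\mu(c^{n,j})+\lambda^j,v]=0\qquad\text{for all }v\in V,\ 1\le j\le m.
\end{equation}
Equip $V^m$ with $\langle v,w\rangle=\sum_j[v_j,w_j]$ and the corresponding norm $|\cdot|$. Define
\[
(\cT w)_j=\frac{\omega_j}{\dt}G_j(A^{-1}w)_j,\qquad\Phi(w)=\sum_j\omega_jE(c^n+w_j),
\]
and $K=\{w\in V^m:c_-\le c^n+w_j\le c_+\text{ for all }j\}$. The set $K$ is convex and contains $0$. It is compact, since the concentrations are nonnegative and have fixed mass. The function $\Phi$ is convex and continuous on $K$. The map $\cT$ is linear, and \eqref{C3} gives $\langle\cT w,w\rangle\ge\alpha|w|^2$ for some $\alpha>0$. Consider the problem
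\begin{equation}\label{vi}
w\in K,\qquad\langle\cT w,v-w\rangle+\Phi(v)-\Phi(w)\ge0\quad\text{for all }v\in K.
\end{equation}
For any $r>0$, its solutions are the fixed points of the map
\begin{equation}\label{iter}
w\mapsto\operatorname*{argmin}_{v\in K}\Big(\frac12|v-(w-r\cT w)|^2+r\Phi(v)\Big).
\end{equation}
This is $I-r\cT$ followed by a proximal map, which is nonexpansive. Since $|I-r\cT|^2\le1-2r\alpha+r^2|\cT|^2$, it is a contraction for small $r$. So \eqref{vi} has exactly one solution $w$.

This $w$ minimizes $J(v)=\langle\cT w,v\rangle+\Phi(v)$ over $K$. Suppose that some $c^n+w_j$ has a zero entry, and compare $w$ with $(1-\theta)w\in K$ for small $\theta>0$. A zero entry with indices $(j,i,\bm z)$ becomes $\theta c_i^n(\bm z)$, so its entropy term changes by $\omega_j\beta_{\bm z}c_i^n(\bm z)\,\theta\log\theta+O(\theta)$. All other terms of $J$ change by $O(\theta)$. Thus $J((1-\theta)w)<J(w)$ for small $\theta$, which is impossible. Therefore all $c^n+w_j$ are positive and $J$ is differentiable at $w$. The constraints defining $K$ are affine, so the Karush--Kuhn--Tucker conditions hold at $w$. After division by $\omega_j$, they are \eqref{weak} and \eqref{s2}. This proves that a positive solution exists.

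Conversely, take any solution of the scheme and any $v\in K$. By \eqref{weak}, \eqref{s2} and convexity,
\[
\langle\cT w,v-w\rangle=-\sum_j\omega_j[\mu(c^{n,j})+\lambda^j,v_j-w_j]\ge-\sum_j\omega_j[\mu(c^{n,j}),v_j-w_j]\ge\Phi(w)-\Phi(v).
\]
So $w$ solves \eqref{vi} and is unique. Then \eqref{weak} determines each $\lambda_i^j$ up to a constant.

For the energy, let $g_j=c^{n,j}-c^{n,j-1}$. Choosing $\xi=c_i^{n,j-1}(\bm z)$ in \eqref{s2} shows that $[\lambda^j,g_j]\ge0$. Convexity and \eqref{weak} now give
\[
E(c^{n,j})-E(c^{n,j-1})\le[\mu(c^{n,j}),g_j]\le[\nu^j,g_j]=-\dt^{-1}(f_j,g_j)_j .
\]
We sum over $j$ and apply \eqref{C2}. Since $|f_j|_j^2=\dt^2\sum_iD_ia(M_i^j;\nu_i^j,\nu_i^j)$, this yields \eqref{diss}.
\end{proof}

\begin{rem}
The theorem concerns a single step, so $\dt$ may vary with $n$. The proof also supplies an iteration that converges from any starting point. The minimization in \eqref{iter} splits into $m$ independent strictly convex problems.
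\end{rem}

\begin{rem}
Without the multiplier, \eqref{mp} can fail even for the first-order scheme of \cite{SX}. Take \eqref{fd} with $d=1$, three cells, $h=D_1=D_2=1$, $c_1^0=(9,9,1)$ and $c_2^0=(1,9,9)$. Then $\phi^0=(8,0,-8)$, and the middle entry of $-\cL_{c_1^0}\mu_1(c^0)$ is $32-5\log9>0$. By the implicit function theorem and uniqueness, the middle entry of $c_1^1$ exceeds $9$ for all small $\dt$.
\end{rem}

\subsection{Coefficients of arbitrary order}
A sequence of $m$ backward Euler steps has $B=I/m$ and order one. We correct it, in the spirit of deferred correction \cite{DGR}, on the $k$-dimensional space of polynomial data only. The correction has relative size $k^2/m$, while backward Euler satisfies \eqref{C3} with a margin of order $m^{-1/2}$. For large $m$ the margin is the larger of the two.

\begin{theorem}\label{coef}
Let $k\ge1$, $m\ge10k^4$, $s_j=j/m$ and $\kappa=2^{1/m}$. For $x\in\mathbb R^m$, let $q_x$ be the polynomial of degree $<k$ that minimizes $\sum_l(x_l-q(s_l))^2$, and define $B$ by
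\[
(Bx)_j=\int_{s_{j-1}}^{s_j}q_x(s)\,\md s+\frac1m\big(x_j-q_x(s_j)\big).
\]
These coefficients are admissible of order $k$, with $\gamma=1-k^2/m$ and $\omega_j=\kappa^{-2j}$.
\end{theorem}

\begin{proof}
If $x_l=q(s_l)$ with $\deg q<k$, then $q_x=q$. This gives \eqref{C1}.

Put $\zeta=k^2/m\le1/10$. We first bound $mB-I$ in the Euclidean norm $|\cdot|$. In this proof, $\|\cdot\|$ is the norm of $L^2(0,1)$. The orthonormal Legendre polynomials $p_r$ on $(0,1)$ have $\|p_r'\|^2=2r(r+1)(2r+1)$, and the sum of these numbers over $r<k$ is $k^2(k^2-1)$. By the Cauchy--Schwarz inequality, $q=q_x$ satisfies $\|q'\|\le k^2\|q\|$.

Let $q_*$ be the step function equal to $q(s_j)$ on $(s_{j-1},s_j]$. Then $\|q-q_*\|\le\|q'\|/(\sqrt2m)\le\zeta\|q\|/\sqrt2$. Also $\|q_*\|\le|x|/\sqrt m$, because least squares fitting is an orthogonal projection. Hence $\|q\|\le|x|/(\sqrt m(1-\zeta/\sqrt2))$. From
\[
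(mBx-x)_j=-m\int_{s_{j-1}}^{s_j}(s-s_{j-1})q'(s)\,\md s
\]
we obtain
\begin{equation}\label{close}
|mBx-x|\le\frac{\|q'\|}{\sqrt{3m}}\le\frac{\zeta\,|x|}{\sqrt3\,(1-\zeta/\sqrt2)}\le\frac{\zeta}{\sqrt2}|x|.
\end{equation}

Now take $f,g,w$ as in Definition \ref{adm}. Put $\tilde g=mg$, $\tilde w=mw$, $\tilde w_0=0$ and $\tn f^2=\sum_j|f_j|_j^2$. By \eqref{metric}, each $|\cdot|_j^2$ is within a factor $\kappa^{m/2}=\sqrt2$ of $|\cdot|_{j_*}^2$, where $j_*=\lceil m/2\rceil$. Applying \eqref{close} to each coordinate in a basis that is orthonormal for $(\cdot,\cdot)_{j_*}$, we find
\begin{equation}\label{close2}
\tn{\tilde g-f}^2\le\sqrt2\cdot\frac{\zeta^2}2\cdot\sqrt2\,\tn f^2=\zeta^2\tn f^2.
\end{equation}
Therefore $\sum_j(f_j,\tilde g_j)_j\ge(1-\zeta)\tn f^2$, which is \eqref{C2}.

It remains to check \eqref{C3}. We have $1/4\le\omega_j\le1$ and $\omega_{j+1}|\cdot|_{j+1}^2\le\kappa^{-1}\omega_j|\cdot|_j^2$. Let $\theta=1-\kappa^{-1}$. The concavity of $x\mapsto1-2^{-x}$ gives $\theta\ge1/(2m)$. Since $\tilde g_j=\tilde w_j-\tilde w_{j-1}$,
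\[
\sum_j\omega_j(\tilde g_j,\tilde w_j)_j=\frac12\sum_j\omega_j\big(|\tilde g_j|_j^2+|\tilde w_j|_j^2-|\tilde w_{j-1}|_j^2\big)\ge\frac18\tn{\tilde g}^2+\frac\theta2\sum_j\omega_j|\tilde w_j|_j^2 .
\]
By Young's inequality,
\[
\sum_j\omega_j(f_j-\tilde g_j,\tilde w_j)_j\ge-\frac1{2\theta}\tn{f-\tilde g}^2-\frac\theta2\sum_j\omega_j|\tilde w_j|_j^2 .
\]
We add these inequalities and use \eqref{close2} and $m\zeta^2=k^4/m\le1/10$:
\[
\sum_j\omega_j(f_j,\tilde w_j)_j\ge\Big(\frac{(1-\zeta)^2}8-m\zeta^2\Big)\tn f^2\ge\Big(\frac{81}{800}-\frac1{10}\Big)\tn f^2>0.\qedhere
\]
\end{proof}

In particular, the constant $\gamma$ in \eqref{diss} can be made as close to $1$ as desired at any order.

\subsection{Coefficients with $k$ stages}
Theorem \ref{coef} uses many stages. Up to order four, $m=k$ is enough.

\begin{theorem}\label{radau}
Let $m=k\in\{1,2,3,4\}$. Let $s_1,\dots,s_m$ be the Radau IIA nodes, that is, the zeros of $\frac{\md^{m-1}}{\md s^{m-1}}\big(s^{m-1}(s-1)^m\big)$. Let $B_{jl}=\int_{s_{j-1}}^{s_j}\ell_l\,\md s$, where $\ell_1,\dots,\ell_m$ are the Lagrange polynomials of these nodes. Then $(s,B,\kappa)$ is admissible of order $k$ for every $\kappa>1$ close enough to $1$, as specified in \eqref{kap} below.
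\end{theorem}

\begin{proof}
Condition \eqref{C1} is clear. The matrix $(B+B^t)/2$ equals $1$ for $m=1$. For $m=2,3,4$ it is
\[
\begin{pmatrix}\frac5{12}&\frac18\\[2pt]\frac18&\frac13\end{pmatrix},\qquad
\begin{pmatrix}.197&.066&.003\\.066&.358&.078\\.003&.078&.153\end{pmatrix},\qquad
\begin{pmatrix}.113&.041&.004&-.003\\.041&.247&.063&.004\\.004&.063&.237&.050\\-.003&.004&.050&.087\end{pmatrix},
\]
where each decimal entry is correct to within $10^{-3}$. Every displayed row is diagonally dominant with a margin of at least $0.03$. So $B+B^t$ is positive definite.

Let $b_j>0$ be the Radau weights and, as in \cite[Section IV.14]{HW}, let $\omega_j=b_j/s_j$. For $x\in\mathbb R^m\setminus\{0\}$, put $W(s)=\int_0^s\sum_lx_l\ell_l$. The polynomial $W'W/s$ has degree at most $2m-2$, so the Radau rule integrates it exactly:
\[
\sum_j\omega_jx_j(Ax)_j=\int_0^1\frac{W'W}s\,\md s=\frac12W(1)^2+\frac12\int_0^1\frac{W^2}{s^2}\,\md s>0 .
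\]
Thus both $Q=B$ and $Q=\operatorname{diag}(\omega_j)A$ satisfy $x^tQx\ge\alpha_Q|x|^2$ with some $\alpha_Q>0$.

Under \eqref{metric} we have $|(u,v)_j-(u,v)_1|\le(\kappa^{m-1}-1)|u|_1|v|_1$. With $|Q|$ the spectral norm, it follows that
\[
\sum_{j,l}Q_{jl}(f_j,f_l)_j\ge\big(\alpha_Q-(\kappa^{m-1}-1)|Q|\big)\sum_j|f_j|_1^2 .
\]
This gives \eqref{C2} and \eqref{C3} as soon as
\begin{equation}\label{kap}
(\kappa^{m-1}-1)|Q|<\alpha_Q
\end{equation}
for both matrices $Q$.
\end{proof}

\begin{rem}
For $m=1$ we have $B=\gamma=1$. With $\hat c^1=c^n$, the basic scheme is then the first-order scheme of \cite{SX}, and Theorem \ref{main} reduces to the result proved there. For $m=2$ one can take $\kappa=5$. Indeed, diagonalize the two inner products simultaneously, and let $r\in[\kappa^{-1},\kappa]$ be their ratio in one coordinate. The forms in \eqref{C2} and \eqref{C3} are positive definite if $(4r-1)^2<80r$ and $3(r-1)^2<20r$, and both inequalities hold on $[1/5,5]$.
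\end{rem}

\section{Error estimate\label{error}}
We now show that the scheme has order $k$ in spite of the limiter, uniformly in the mesh size. We use the finite differences \eqref{fd} on $\Omega=(0,L)^d$, $d\le3$, with Neumann conditions, a constant step $\dt$, and admissible coefficients of order $k$.

In this section the exact concentrations and potential are written $u=(u_i)$ and $\psi$. We assume that $u$, $\psi$ and $\phi_e$ are of class $C^{k+3}$ and that $u>0$ on $\overline\Omega\times[0,T]$. Let $U(t)$ and $\Psi(t)$ be the cell averages of $u$ and $\psi$. We take $c^0=U(0)$ and represent $\phi_e$ by its cell averages. The discrete $L^p$ norms on cells or faces are denoted by $\|\cdot\|_p$, with $\|\cdot\|=\|\cdot\|_2$. Constants $C$ do not depend on $n$, $\dt\le1$ or $h\le1$.

The predictions are chosen as follows.
\begin{itemize}
\item For $n\ge1$, fit a polynomial of degree $<k$ to the data $(s_l,c^{n-1,l})$, $1\le l\le m$, by least squares. Let $\hat c^j$ be its value at $1+s_j$.
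\item For $n=0$, solve the step $2k-1$ times and keep the last result. The first solve uses $\hat c^j=c^0$. Each later solve uses the stage values of the one before as predictions.
\end{itemize}

\begin{theorem}\label{conv}
Consider either
\begin{enumerate}[(a)]
\item the basic scheme, or
\item the scheme with bounds $0<c_-<c_+<\infty$, where for some $C_0\ge0$ and all $i$,
\begin{equation}\label{H}
c_-\le u_i\le c_+,\qquad-C_0(u_i-c_-)\le\partial_tu_i\le C_0(c_+-u_i)\quad\text{on }\overline\Omega\times[0,T].
\end{equation}
\end{enumerate}
There are $\dt_0,h_0,C>0$ such that, for all $\dt\le\dt_0$, all $h\le h_0$ and all $t^n=n\dt\le T$,
\[
\|c^n-U(t^n)\|+\|\nabla_h(\phi^n-\Psi(t^n))\|\le C(\dt^k+h^2).
\]
\end{theorem}

We first treat (b) by a relative energy estimate. We then deduce (a) by showing that wide bounds are never reached. We use the inverse inequality $\|v\|_\infty\le h^{-d/2}\|v\|$ and the discrete Sobolev--Poincar\'e inequality \cite{BCF}
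\begin{equation}\label{sob}
\|v\|_6\le C\|\nabla_hv\|,\qquad v\in X_0,\quad d\le3 .
\end{equation}
It also holds for any $v\in X$ that vanishes on at least half of the cells, since the mean $\bar v$ of such a function satisfies $|\bar v|\le C\|v-\bar v\|_6$.

Let $F_i(t)$ be the face averages of the normal component of $u_i\nabla(\log u_i+z_i(\psi+\phi_e))$. Integrating \eqref{pnp1} over each cell gives
\begin{equation}\label{exact}
[U_i',v]=-D_i(F_i,\nabla_hv)_h,\qquad v\in X.
\end{equation}

\begin{lemma}\label{cons}
Uniformly on $[0,T]$,
\[
\|\nabla_h(\phi(U)-\Psi)\|+\|\{U_i\}\nabla_h\mu_i(U)-F_i\|\le Ch^2,\qquad\|\nabla_h\mu_i(U)\|_\infty\le C.
\]
\end{lemma}

\begin{proof}
Let $F_0$ be the face averages of the normal derivative of $\psi$. Taylor expansion about the face centers shows that $\nabla_h\Psi-F_0$ and $\{U_i\}\nabla_h(\log U_i+z_i(\Psi+\phi_e))-F_i$ are $O(h^2)$ in the maximum norm. Integrating \eqref{pnp2} over each cell gives $(\nabla_h\phi(U)-F_0,\nabla_hv)_h=0$ for all $v$. With $v=\phi(U)-\Psi$ we obtain $\|\nabla_hv\|\le\|F_0-\nabla_h\Psi\|\le Ch^2$, and then $\|\nabla_hv\|_\infty\le Ch^{1/2}$. The claims follow.
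\end{proof}

Next we study one solve of one step. For $0\le j\le m$, put $U^j=U(t^n+s_j\dt)$ and $e^j=c^{n,j}-U^j$. By mass conservation, $e^j\in X_0^N$. For $j\ge1$, put $y^j=\nu^j-\mu(U^j)$. Define
\[
\eta=\dt^k+h^2,\qquad P=\max_{1\le j\le m}\|\hat c^j-U^j\|,\qquad Y^2=\sum_{j=1}^m\|\nabla_hy^j\|^2,
\]
and the relative energy
\[
H^j=\sum_i\Big[c_i^{n,j}\log\frac{c_i^{n,j}}{U_i^j}-e_i^j,1\Big]+\frac12\Big[\sum_iz_ie_i^j,\ \cG\sum_iz_ie_i^j\Big].
\]
In case (b), both $c^{n,j}$ and $U^j$ lie in $[c_-,c_+]$. Since $\cG$ is uniformly bounded by \eqref{sob}, we then have $C^{-1}\|e^j\|^2\le H^j\le C\|e^j\|^2$.

\begin{lemma}\label{step}
In case (b), if $\dt$ is below a threshold independent of $h$ and of the predictions, then
\begin{align}
&H^m\le(1+C\dt)H^0+C\dt(P+\eta)^2,\label{st1}\\
&\max_j\|e^j\|^2+\dt\,Y^2\le CH^0+C\dt(P+\eta)^2.\label{st2}
\end{align}
\end{lemma}

\begin{proof}
\emph{The mobility.} By \eqref{lim}, $\kappa^{-m}c_-\le M^j\le\kappa^mc_+$. For small $\dt$ we have $U^j=\med(\kappa^{-1}U^{j-1},U^j,\kappa U^{j-1})$. The median is $1$-Lipschitz for the maximum norm on $\mathbb R^3$, so $|M^j-U^j|\le\max(\kappa|M^{j-1}-U^{j-1}|,|\hat c^j-U^j|)$ entry by entry. By induction on $j$,
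\begin{equation}\label{mob}
\|M^j-U^j\|\le C(\|e^0\|+P).
\end{equation}

\emph{The error equation.} By \eqref{C1}, Taylor's formula and the invertibility of $B$, we can write
\[
\int_{s_{j-1}}^{s_j}F_i(t^n+s\dt)\,\md s=\sum_lB_{jl}\tilde F_i^l,\qquad\|\tilde F_i^l-F_i(t^n+s_l\dt)\|_\infty\le C\dt^k.
\]
Put $R_i^l=\{M_i^l\}\nabla_h\mu_i(U^l)-\tilde F_i^l$. Subtracting the time integral of \eqref{exact} from \eqref{s1} gives
\begin{equation}\label{err}
[e_i^j-e_i^{j-1},v]=-\dt\,D_i\sum_lB_{jl}\Big(a(M_i^l;y_i^l,v)+(R_i^l,\nabla_hv)_h\Big),\qquad v\in X.
\end{equation}
By Lemma \ref{cons} and \eqref{mob},
\begin{equation}\label{R}
R:=\max_l\|R^l\|\le C(\|e^0\|+P+\eta),\qquad\|R_i^l\|_\infty\le C.
\end{equation}
Let $g_j=e^j-e^{j-1}$. Then \eqref{err} implies
\begin{equation}\label{dual}
|[g_j,v]|\le C\dt(Y+R)\|\nabla_hv\|,\qquad v\in X^N.
\end{equation}
Define $r_i^l\in X_0$ by $a(M_i^l;r_i^l,v)=(R_i^l,\nabla_hv)_h$ for all $v$, so that $\|\nabla_hr^l\|\le CR$. Then $g_j=\sum_lB_{jl}f_l$ with $f_l=-\dt\,(D_i\cL_{M_i^l}(y_i^l+r_i^l))_{i=1}^N$. Condition \eqref{C2} for the inner products \eqref{ip} yields
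\[
\sum_j[y^j+r^j,g_j]=-\dt^{-1}\sum_j(f_j,g_j)_j\le-C^{-1}\dt\sum_j\|\nabla_h(y^j+r^j)\|^2 .
\]
Using \eqref{dual} with $v=r^j$ and Young's inequality, we arrive at
\begin{equation}\label{coer}
\sum_j[y^j,g_j]\le-C^{-1}\dt\,Y^2+C\dt\,R^2 .
\end{equation}

\emph{The relative energy.} The function $(c,U)\mapsto c\log(c/U)-c+U$ is jointly convex. Its increment from stage $j-1$ to stage $j$ is therefore at most
\[
(e_i^j-e_i^{j-1})\log\frac{c_i^{n,j}}{U_i^j}+\Big(\log\Big(1+\frac{e_i^j}{U_i^j}\Big)-\frac{e_i^j}{U_i^j}\Big)(U_i^j-U_i^{j-1}).
\]
The last product is bounded by $C\dt|e_i^j|^2$. The quadratic part of $H^j$ is convex as well, and $\mu(c^{n,j})-\mu(U^j)=y^j-\lambda^j$. Hence
\begin{equation}\label{rel}
H^j-H^{j-1}\le[y^j,g_j]-[\lambda^j,g_j]+C\dt\|e^j\|^2.
\end{equation}

\emph{The multiplier.} The inequalities \eqref{H} pass to cell averages. They show that $\exp(C_0t)(c_+-U_i)$ and $\exp(C_0t)(U_i-c_-)$ are nonnegative and nondecreasing in $t$. Let $\theta=\exp(C_0\dt)-1$. Where $\lambda_i^j>0$, we have $e_i^j=c_+-U_i^j$, and so $U_i^j-U_i^{j-1}\le\theta e_i^j$. Where $\lambda_i^j<0$, we have $e_i^j=c_--U_i^j$, and so $U_i^j-U_i^{j-1}\ge\theta e_i^j$. Recalling that $[\lambda^j,c^{n,j}-c^{n,j-1}]\ge0$, we get
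\[
-[\lambda^j,g_j]\le[\lambda^j,U^j-U^{j-1}]\le\theta[\lambda^j,e^j]\le\theta[y^j,e^j]\le C\dt\,Y\|e^j\|.
\]
The third inequality holds because $\mu$ is monotone. The fourth uses $e^j\in X_0^N$ and \eqref{sob}.

\emph{Conclusion.} Let $\bar e=\max_j\|e^j\|$, and insert the last estimate in \eqref{rel}. Summing up to an arbitrary stage and using \eqref{dual} gives
\[
\bar e^2\le CH^0+C\dt(Y^2+R^2+\bar e^2).
\]
Summing over all stages and using \eqref{coer} and Young's inequality gives
\[
H^m+C^{-1}\dt\,Y^2\le H^0+C\dt(R^2+\bar e^2).
\]
For small $\dt$, the first inequality becomes $\bar e^2\le CH^0+C\dt(Y^2+R^2)$. We substitute this in the second and absorb the term $C\dt^2Y^2$, to obtain
\[
H^m+C^{-1}\dt\,Y^2\le(1+C\dt)H^0+C\dt\,R^2.
\]
With \eqref{R}, these two bounds give \eqref{st1} and \eqref{st2}.
\end{proof}

The next lemma replaces the inverse inequality when $\dt$ is large compared with $h^2$. Its proof is Stampacchia's truncation argument \cite{St}. We write $\osc y=\max y-\min y$.

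\begin{lemma}\label{linf}
Let $M\ge M_*>0$, and suppose that $a(M;y,v)=[b,v]-(F,\nabla_hv)_h$ for all $v\in X$, where $\|b\|+\|F\|_\infty\le\Lambda$. Then $\osc y\le C\|\nabla_hy\|^{1/2}$, with $C$ depending only on $M_*$, $\Lambda$ and $\Omega$.
\end{lemma}

\begin{proof}
We may assume that $y$ is not constant and that $0$ is a median of its values. For $\ell\ge0$, let $v=(y-\ell)_+$ and let $S(\ell)$ be the total volume of the cells where $y>\ell$. Then \eqref{sob} applies to $v$. On each face $\nabla_hy\,\nabla_hv\ge|\nabla_hv|^2$, and $\nabla_hv$ vanishes unless the face touches one of those cells. By H\"older's inequality,
\[
M_*\|\nabla_hv\|^2\le\Lambda S(\ell)^{1/3}\|v\|_6+\Lambda(2dS(\ell))^{1/2}\|\nabla_hv\|\le CS(\ell)^{1/3}\|\nabla_hv\|.
\]
So $\|v\|_6\le CS(\ell)^{1/3}$, and $(\ell'-\ell)^6S(\ell')\le C_1S(\ell)^2$ for $\ell'>\ell$.

Given $\ell_0>0$, put $\sigma=4(C_1S(\ell_0))^{1/6}$ and $\ell_r=\ell_0+\sigma(1-2^{-r})$. Induction gives $S(\ell_r)\le2^{-6r}S(\ell_0)$, so $y\le\ell_0+\sigma$. Moreover, $S(\ell_0)^{1/6}\le\|y_+\|_6/\ell_0\le C\|\nabla_hy\|/\ell_0$. We choose $\ell_0=\|\nabla_hy\|^{1/2}$ and repeat the argument for $-y$.
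\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
\emph{Case (b).} Let $H_n$ be the relative energy at $t^n$, so that $H_0=0$. Let $P_n$ be the value of $P$ in the solve that produces $c^{n+1}$, and let $P^{(r)}$ be its value in the $r$-th solve of the first step. Then $P^{(1)}\le C\dt$, and \eqref{st2} gives $P^{(r+1)}\le C\dt^{1/2}(P^{(r)}+\eta)$. Hence
\begin{equation}\label{start}
P^{(r)}\le C(\dt^{(r+1)/2}+\eta),\qquad P_0=P^{(2k-1)}\le C\eta .
\end{equation}
For $n\ge1$, the prediction is a fixed linear map of the previous stage values, and it is exact for polynomials of degree $<k$. So $P_n$ is at most $C\dt^k$ plus a constant times the largest stage error of the previous step. By \eqref{st2},
\[
P_n^2\le C_2(H_{n-1}+\eta^2)+C_2\dt\,P_{n-1}^2 .
\]
Let $H_n^*=\max_{l\le n}H_l$. If $C_2\dt\le1/2$, induction gives $P_n^2\le C(H_n^*+\eta^2)$. Then \eqref{st1} yields $H_{n+1}^*\le(1+C\dt)H_n^*+C\dt\,\eta^2$. By Gronwall's inequality,
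\begin{equation}\label{glob}
H_n\le C\eta^2,\qquad P_n\le C\eta .
\end{equation}
This bounds $c^n-U(t^n)$. The bound for the potential follows from Lemma \ref{cons} and the estimate $\|\nabla_h\cG v\|\le C\|v\|$, which is a consequence of \eqref{sob}.

\emph{Case (a).} Run the scheme with the auxiliary bounds $c_-=\frac12\min u$ and $c_+=2\max u$, where the extrema are taken over all species and over $\overline\Omega\times[0,T]$. Then \eqref{H} holds for large $C_0$, so case (b) applies. By \eqref{st2}, \eqref{start} and \eqref{glob}, every solve, including each solve of the first step, satisfies
\[
\max_j\|e^j\|^2+\dt\,Y^2\le C(\dt+h^2)^2 .
\]
We claim that
\begin{equation}\label{unif}
\|e_i^j\|_\infty\le C(h^{1/2}+\dt^{1/4}),\qquad1\le j\le m.
\end{equation}
We separate two regimes, a familiar device in error estimates without mesh ratio conditions. If $\dt\le h^2$, then \eqref{unif} follows from the inverse inequality.

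If $\dt>h^2$, then $\|e^j-e^{j-1}\|\le C\dt$ and $Y\le C\dt^{1/2}$. Multiply \eqref{err} by $(\dt D_iB)^{-1}$ and recall \eqref{R}. We see that each $y_i^j$ satisfies the hypothesis of Lemma \ref{linf} with $\Lambda\le C$, so $\osc y_i^j\le C\dt^{1/4}$. The same lemma with $M=\epsilon$ applies to $\chi=\cG\sum_iz_ie_i^j$ and gives $\osc\chi\le C\dt^{1/2}$. Thus
\[
\xi:=y_i^j-z_i\chi=\log(c_i^{n,j}/U_i^j)+\lambda_i^j
\]
has oscillation at most $C\dt^{1/4}$. Since $c_-<U_i^j<c_+$, the multiplier has the sign of $e_i^j$ wherever it is nonzero. So $\xi$ has the sign of $e_i^j$, and $|\log(c_i^{n,j}/U_i^j)|\le|\xi|$. As $e_i^j$ has mean zero, we have $\min\xi\le0\le\max\xi$. Therefore $\|\xi\|_\infty\le C\dt^{1/4}$, which proves \eqref{unif}.

For small $\dt_0$ and $h_0$, \eqref{unif} shows that all stage values lie strictly between $c_-$ and $c_+$. All multipliers then vanish. The limiter and the predictions do not involve $c_\pm$, so by induction over the solves and the uniqueness in Theorem \ref{main}, the auxiliary solution is the solution of the basic scheme.
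\end{proof}

Condition \eqref{H} is automatic when the solution does not attain the bounds. It also covers the sharp bounds in \eqref{mp}, as we now show.

\begin{cor}\label{cormp}
For the two-component system of Section \ref{two}, let $c_-<c_+$ be the minimum and the maximum of the initial data over both species. The scheme then satisfies (i)--(iv) and the bounds \eqref{mp} for all $\dt$ and $h$. If $\Delta u_i(\bm x,0)\ne0$ whenever $u_i(\bm x,0)\in\{c_-,c_+\}$, it also satisfies the error bound of Theorem \ref{conv}.
\end{cor}

\begin{proof}
The first statement is Theorem \ref{main}. For the second we verify \eqref{H}. Let either $W_i=c_+-u_i$ for $i=1,2$, or $W_i=u_i-c_-$ for $i=1,2$. In both cases $W_i\ge0$ by \eqref{mp}, and
\[
\partial_tW_i=D_i\big(\Delta W_i+z_i\nabla\psi\cdot\nabla W_i-u_iW_i+u_iW_{3-i}\big).
\]
The normal derivatives of $W_i$ and $\psi$ vanish on $\partial\Omega$. After even reflection, $W_i$ is therefore a nonnegative classical supersolution of a linear parabolic equation with bounded coefficients on a torus.

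At a zero of $W_i(\cdot,0)$ we have $\nabla W_i=0$ and, by assumption, $\Delta W_i>0$. So $\partial_tW_i>0$ there. If $W_i$ had a zero at a positive time, the strong maximum principle would make it vanish identically up to that time, which contradicts this. Hence $\partial_tW_i>0$ on a relatively open neighborhood of the zero set of $W_i$ in $\overline\Omega\times[0,T]$. Outside that neighborhood, $W_i$ is bounded below by a positive constant. So $\partial_tW_i\ge-C_0W_i$ for some $C_0$, which is \eqref{H}.
\end{proof}

\section{Concluding Remarks}
The four properties that Shen and Xu proved at first order hold, for any time step, for a family of schemes that contains every order (Theorems \ref{main} and \ref{coef}). For finite differences, the error is $O(\dt^k+h^2)$ however $\dt$ and $h$ tend to zero (Theorem \ref{conv}). The maximum principle of the two-component system can be added, with the same accuracy when the initial extrema are nondegenerate (Corollary \ref{cormp}).

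Several questions remain. The stages are coupled, and beyond order four our construction needs too many of them to be practical. It would be useful to know whether Theorem \ref{radau} holds for every $m$. The error estimate has been proved only for smooth positive solutions on a cube with Neumann conditions, and we have not tested the schemes numerically. Finally, our results do not decide whether the particular BDF2 scheme of \cite{SX} dissipates the energy.

\begin{thebibliography}{99}\small
\bibitem{BCF} M. Bessemoulin-Chatard, C. Chainais-Hillairet and F. Filbet. On discrete functional inequalities for some finite volume schemes. \emph{IMA J. Numer. Anal.} 35 (2015).
\bibitem{CHS} M. Crouzeix, W. H. Hundsdorfer and M. N. Spijker. On the existence of solutions to the algebraic equations in implicit Runge--Kutta methods. \emph{BIT} 23 (1983).
\bibitem{DJX} J. Ding, X. Ji and Z. Xu. Convergence analysis on a second-order, positive, and unconditional energy dissipative scheme for the Poisson--Nernst--Planck equations. \emph{Numer. Math. Theor. Meth. Appl.} 18 (2025), 703--732.
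\bibitem{DZ} J. Ding and S. Zhou. Second-order, positive, and unconditional energy dissipative scheme for modified Poisson--Nernst--Planck equations. \emph{J. Comput. Phys.} 510 (2024).
\bibitem{DGR} A. Dutt, L. Greengard and V. Rokhlin. Spectral deferred correction methods for ordinary differential equations. \emph{BIT} 40 (2000).
\bibitem{FX} G. Fu and Z. Xu. High-order space-time finite element methods for the Poisson--Nernst--Planck equations: positivity and unconditional energy stability. \emph{Comput. Methods Appl. Mech. Engrg.} 395 (2022). arXiv:2105.01163.
\bibitem{FTY} Z. Fu, T. Tang and J. Yang. Energy diminishing implicit-explicit Runge--Kutta methods for gradient flows. \emph{Math. Comp.} 93 (2024). arXiv:2203.06034.
\bibitem{HL} E. Hairer and C. Lubich. Energy-diminishing integration of gradient systems. \emph{IMA J. Numer. Anal.} 34 (2014).
\bibitem{HW} E. Hairer and G. Wanner. \emph{Solving Ordinary Differential Equations II}, 2nd ed. Springer, 1996.
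\bibitem{HEG} S. Han, S. Esedo\=glu and K. Garikipati. High order schemes for gradient flow with respect to a metric. \emph{J. Comput. Phys.} 494 (2023).
\bibitem{HH} J. Hu and X. Huang. A fully discrete positivity-preserving and energy-dissipative finite difference scheme for Poisson--Nernst--Planck equations. \emph{Numer. Math.} 145 (2020).
\bibitem{HS} F. Huang and J. Shen. Bound/positivity preserving and energy stable scalar auxiliary variable schemes for dissipative systems: applications to Keller--Segel and Poisson--Nernst--Planck equations. \emph{SIAM J. Sci. Comput.} 43 (2021).
\bibitem{KS} R. C. Kirby and J. D. Stephens. Monolithic bounds-constrained Runge--Kutta time integration for discrete variational problems. arXiv:2506.17464.
\bibitem{L1} C. Liu, C. Wang, S. M. Wise, X. Yue and S. Zhou. A positivity-preserving, energy stable and convergent numerical scheme for the Poisson--Nernst--Planck system. \emph{Math. Comp.} 90 (2021), 2071--2106.
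\bibitem{L2} C. Liu, C. Wang, S. M. Wise, X. Yue and S. Zhou. A second order accurate numerical method for the Poisson--Nernst--Planck system in the energetic variational formulation. arXiv:2208.06123.
\bibitem{MXL} M. S. Metti, J. Xu and C. Liu. Energetically stable discretizations for charge transport and electrokinetic models. \emph{J. Comput. Phys.} 306 (2016).
\bibitem{QWWX} C. Quan, H. Wang, X. Wang and C. Xu. Energy dissipation analysis of implicit-explicit linear multistep methods for gradient flows using general multipliers. arXiv:2606.22290.
\bibitem{QZZ} C. Quan, P. Zheng and Z. Zhou. A unified framework for original energy dissipation of equilibrium-preserving exponential Runge--Kutta methods for $L^2$ gradient flows. arXiv:2610.11532.
\bibitem{SX} J. Shen and J. Xu. Unconditionally positivity preserving and energy dissipative schemes for Poisson--Nernst--Planck equations. \emph{Numer. Math.} 148 (2021). arXiv:2007.06132.
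\bibitem{SLL} J. Shin, H. G. Lee and J.-Y. Lee. Unconditionally stable methods for gradient flow using convex splitting Runge--Kutta scheme. \emph{J. Comput. Phys.} 347 (2017).
\bibitem{St} G. Stampacchia. Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus. \emph{Ann. Inst. Fourier} 15 (1965).
\bibitem{VXX} J. J. W. van der Vegt, Y. Xia and Y. Xu. Positivity preserving limiters for time-implicit higher order accurate discontinuous Galerkin discretizations. \emph{SIAM J. Sci. Comput.} 41 (2019).
\bibitem{ZEG} A. Zaitzeff, S. Esedo\=glu and K. Garikipati. Variational extrapolation of implicit schemes for general gradient flows. \emph{SIAM J. Numer. Anal.} 58 (2020).
\end{thebibliography}

\end{document}
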